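# A short proof of the Gramain–Olsson theorem on bar lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gramain and Olsson decomposed the multiset of bar lengths of a strict partition into the bar lengths of its $\bar d$-core and modified bar lengths of its $\bar d$-quotient partition. Their proof is a reduction, by cases on pairs of abacus runners, to a theorem of Bessenrodt, Gramain and Olsson on ordinary partitions. We prove the full theorem directly, with one telescoping sum. The proof uses neither the theorem on ordinary partitions nor a case analysis on runners.

## 1. The theorem

### Definitions

Fix an odd integer $d\ge3$. Residues and congruences are modulo $d$.

The *beads* of a partition $\alpha$ are the elements of $X(\alpha)=\{\alpha_r-r:r\ge1\}$. The beads congruent to $i$ form *runner* $i$. The $d$-core of $\alpha$ is obtained by sliding the beads along their runners towards $-\infty$ as far as possible. Two partitions have the same $d$-quotient when their corresponding runners are translates of each other [JK, §2.7].

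Write $\alpha'$ for the conjugate of $\alpha$. A box $z=(r,s)$ of $\alpha$ has hook length $h(z)=(\alpha_r-s)+(\alpha'_s-r)+1$, *hand residue* $\alpha_r-r$ and *foot residue* $s-\alpha'_s$.

We identify a strict partition (bar partition) $\mu=(a_1>\dots>a_m>0)$ with its set of parts. Its *double* is, in Frobenius notation,
$$D(\mu)=(a_1,\dots,a_m\mid a_1-1,\dots,a_m-1).$$
The *bars* of $\mu$ are the boxes $(r,s)$ of $D(\mu)$ with $r<s$. Their hook lengths form the multiset $\mathcal B(\mu)$ of *bar lengths*. The lengths of the bars in column $m+1$ are the parts of $\mu$.

Let $\lambda$ be a strict partition. Its *$\bar d$-core* $\kappa$ and its *$\bar d$-quotient partition* $q$ are the strict partitions such that:

- $D(\kappa)$ is the $d$-core of $D(\lambda)$;
- $D(q)$ has empty $d$-core and the same $d$-quotient as $D(\lambda)$.

This is the classical description of Morris and Yaseen [MY], also used in [GO, §2].

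For a large integer $k$, let $x_i$ be the number of beads $\ge-kd$ on runner $i$ of $D(\lambda)$. These are the runner sizes of a $\beta$-set with $kd$ elements, and their differences do not depend on $k$. A bar $z$ of $q$ with hand residue $i$ and foot residue $j+1$ has *modified length*
$$\bar h(z)=h(z)+d(x_i-x_j).$$
Let $\overline{\mathcal B}(q)$ be the multiset of the numbers $|\bar h(z)|$ over all bars $z$ of $q$. Let $\overline{\mathcal P}(q)$ be the submultiset coming from the parts of $q$.

**Theorem 1** (Gramain–Olsson [GO, Theorem 4.1]). *Put $I=\kappa\cap\overline{\mathcal P}(q)$. Then, with unions adding multiplicities,*
$$\mathcal B(\lambda)=\mathcal B(\kappa)\ \cup\ \bigl(\overline{\mathcal B}(q)\setminus I\bigr)\ \cup\ \{2h:h\in I\}.$$

### Previous work

Bessenrodt, Gramain and Olsson proved the analogous theorem for hook lengths of ordinary partitions [BGO, Theorem 4.7], generalizing a relative hook formula of Malle and Navarro [MN]. They count the hooks between each pair of runners in several ranges of lengths. From these counts they assemble a non-canonical bijection, and then check its effect on lengths case by case.

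The only earlier proof of Theorem 1 that I know is the original one in [GO]. It has three stages.

1. It takes the theorem of [BGO], in a form refined to pairs of runners.
2. It proves two lemmas and four corollaries on the symmetries of doubled diagrams.
3. It treats pairs of distinct runners $i,j$ in three cases, according to the size of $\{i,j,-i,-j\}$. In two of these cases, a parity argument on multiplicities recovers bars from hooks.

### What is new

The proof below replaces all three stages. Section 2 rewrites the definitions in terms of beads, and Section 3 is the whole argument. The new ingredient is identity (4). It says that adding a part $a$ to $q$ changes the difference $\mathcal B(\lambda)-\overline{\mathcal B}(q)$ by an amount *independent of the other parts*, provided the runner shifts are held fixed. That amount is an odd periodic function of $a$, whose contributions cancel, plus exactly the correction term of the theorem.

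The language is not new. The two-sided bar abacus, and the action on it of odd periodic permutations of $\mathbb Z$, appear for example in [Y]. The sign in our weight $w$ is the usual signed indicator of an inversion, familiar from Weyl groups.

Beyond the definitions, we quote one textbook fact [Mac, I.(1.7)]: for every partition $\alpha$,
$$\mathbb Z\setminus X(\alpha)=\{s-1-\alpha'_s:s\ge1\}.\tag{1}$$

## 2. The definitions in terms of beads

For a strict partition $\mu$, put
$$M(\mu)=\mu\cup\{-b:\ b\ge0,\ b\notin\mu\}.$$
This set contains $0$ and exactly one of $b,-b$ for each $b\ne0$. In particular $M(\varnothing)=\mathbb Z_{\le0}$. A *pair* will always mean a two-element set.

**Lemma 2.** *We have $X(D(\mu))=M(\mu)\setminus\{0\}$. The bars of $\mu$ correspond bijectively to the pairs $\{a>b\}\subset M(\mu)$ with $a+b>0$. The bar $\{a>b\}$ has length $a+b$, hand residue $a$ and foot residue $1-b$. The part $a\in\mu$ corresponds to $\{a,0\}$.*

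*Proof.* Let $\alpha=D(\mu)$. By the Frobenius symbol and (1), the nonnegative beads are $a_1,\dots,a_m$ and the negative non-beads are $-a_1,\dots,-a_m$. Hence $X(\alpha)=M(\mu)\setminus\{0\}$, and its complement is $-M(\mu)$.

List $M(\mu)$ as $u_1>u_2>\cdots$, so that $u_{m+1}=0$. Then $u_r=\alpha_r-r$ for $r\le m$, and (1) gives $u_s=\alpha'_s-s+1$ for all $s$.

Let $r<s$. If $r>m$, then $(r,s)$ is not a box and $u_r+u_s<0$. If $r\le m$, then
$$u_r+u_s=(\alpha_r-s)+(\alpha'_s-r)+1.$$
This is the hook length when $(r,s)$ is a box, and is negative otherwise. So $(r,s)\mapsto\{u_r,u_s\}$ is the required bijection. The hand and foot residues are $u_r$ and $1-u_s$, and column $m+1$ corresponds to $u_s=0$. ∎

Now put
$$c_i(\mu)=\#\{a\in\mu:a\equiv i\}-\#\{a\in\mu:a\equiv-i\},\qquad \varphi(a)=a+d\,c_a(\lambda)\quad(a\in\mathbb Z).$$
The map $\varphi$ translates each residue class, so it is a permutation of $\mathbb Z$. Since $c_{-i}=-c_i$, it satisfies
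$$\varphi(-a)=-\varphi(a),\qquad\varphi(a+d)=\varphi(a)+d.\tag{2}$$

**Lemma 3.** *We have $c_i(q)=0$ for all $i$, and*
$$M(\lambda)=\varphi(M(q)),\qquad M(\kappa)=\varphi(M(\varnothing)).$$
*The bar $\{a,b\}$ of $q$ has modified length $\varphi(a)+\varphi(b)$.*

*Proof.* By Lemma 2, $X(D(\mu))$ arises from $\mathbb Z_{<0}$ by replacing $-a$ with $a$ for each $a\in\mu$. So for large $k$, its runner $i$ has $k+c_i(\mu)$ beads $\ge-kd$. In particular $x_i=k+c_i(\lambda)$. Sliding beads preserves these counts, so $c_i(q)=c_i(\varnothing)=0$ and $c_i(\kappa)=c_i(\lambda)$.

Runner $i$ of $D(\lambda)$ is a translate of runner $i$ of $D(q)$. Runner $i$ of $D(\kappa)$ is a translate of runner $i$ of $\varnothing$. Translating a runner by $de$ changes its count by $e$, so both translations are by $d\,c_i(\lambda)$. Together with $\varphi(0)=0$, this gives the two displayed equalities.

Finally, by Lemma 2, the bar $\{a>b\}$ has modified length
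$$a+b+d(x_a-x_{-b})=a+b+d\,c_a(\lambda)+d\,c_b(\lambda)=\varphi(a)+\varphi(b).\qquad∎$$

## 3. Proof of Theorem 1

Identify a finite multiset $A$ of nonnegative integers with the polynomial $\sum_{h\in A}t^h\in\mathbb Z[t]$. Write $[P]=1$ if the statement $P$ holds and $[P]=0$ otherwise. For $a,b\in\mathbb Z$, define the symmetric weight
$$w(a,b)=\bigl([\varphi(a)+\varphi(b)>0]-[a+b>0]\bigr)\,t^{|\varphi(a)+\varphi(b)|}.$$
Keeping $\varphi$ fixed, put, for any strict partition $\mu$ and any integer $a$,
$$F(\mu)=\sum_{\text{pairs }\{a,b\}\subset M(\mu)}w(a,b),\qquad R(a)=\sum_{b\in\mathbb Z}w(a,b).$$
Since $\varphi(a)-a$ is bounded, $w(a,b)=0$ whenever $|a+b|$ is large. As $M(\mu)$ is bounded above, both sums have only finitely many nonzero terms.

By Lemmas 2 and 3, the first bracket in $w$ selects the bars of $\lambda$ when $\mu=q$, and the bars of $\kappa$ when $\mu=\varnothing$. The second bracket selects the bars of $\mu$ itself. Thus
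$$F(q)=\mathcal B(\lambda)-\overline{\mathcal B}(q),\qquad F(\varnothing)=\mathcal B(\kappa).$$
We compute $F(q)-F(\varnothing)$ by adding the parts of $q$ one at a time.

**Symmetries.** We have
$$w(a,-a)=0,\qquad w(-a,-b)=-w(a,b),\qquad w(a+d,b-d)=w(a,b).\tag{3}$$
The first and third equalities are immediate from (2). For the second we may assume $a+b\neq0$. Then $\varphi(a)+\varphi(b)\ne0$, because $\varphi$ is odd and injective. So negating $a$ and $b$ replaces each bracket $[P]$ by $1-[P]$ and preserves the exponent.

Summing (3) over $b$ gives $R(-a)=-R(a)$ and $R(a+d)=R(a)$.

**Adding a part.** Let $a>0$ with $a\notin\mu$. Then $M(\mu\cup\{a\})$ is obtained from $M(\mu)$ by replacing $-a$ with $a$. Let $N=M(\mu)\setminus\{-a\}$ be the set of the other elements. By (3),
$$F(\mu\cup\{a\})-F(\mu)=\sum_{b\in N}\bigl(w(a,b)-w(-a,b)\bigr)=\sum_{b\in N}\bigl(w(a,b)+w(a,-b)\bigr).$$
Together, $N$ and $-N$ cover $0$ twice, miss $\pm a$, and cover every other integer once. Since $w(a,-a)=0$, we obtain
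$$F(\mu\cup\{a\})-F(\mu)=R(a)+w(a,0)-w(a,a).\tag{4}$$
As $a>0$ and $\varphi(a)\neq0$, the definition of $w$ gives
$$w(a,0)-w(a,a)=[\varphi(a)<0]\,\bigl(t^{2|\varphi(a)|}-t^{|\varphi(a)|}\bigr).$$

**Summing over the parts.** Since every $c_i(q)$ is $0$, the sets $q$ and $-q$ have the same multiset of residues. As $R$ is periodic and odd,
$$\sum_{a\in q}R(a)=\sum_{a\in q}R(-a)=-\sum_{a\in q}R(a),$$
so this sum vanishes. Telescoping (4) from $\varnothing$ to $q$ therefore gives
$$\mathcal B(\lambda)=\mathcal B(\kappa)+\overline{\mathcal B}(q)+\sum_{a\in q,\ \varphi(a)<0}\bigl(t^{2|\varphi(a)|}-t^{|\varphi(a)|}\bigr).\tag{5}$$

It remains to recognize $I$. By Lemmas 2 and 3, $\overline{\mathcal P}(q)$ consists of the numbers $|\varphi(a)|$ for $a\in q$. These are distinct, since $\varphi$ is odd and injective. The parts of $\kappa$ are the positive elements of $\varphi(\mathbb Z_{\le0})$. So for $a>0$, we have $|\varphi(a)|\in\kappa$ exactly when $|\varphi(a)|=\varphi(-a)$, that is, when $\varphi(a)<0$. Hence
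$$I=\{|\varphi(a)|:a\in q,\ \varphi(a)<0\},$$
and (5) is Theorem 1. ∎

**Example** (from [GO]). Let $d=3$ and $\lambda=(13,10,4)$, so that $\kappa=(7,4,1)$ and $q=(8,4,2,1)$. The map $\varphi$ adds $0,9,-9$ to the integers of residue $0,1,2$ respectively. It sends the parts of $q$ to $-1,13,-7,10$. Thus $I=\{1,7\}$ and
$$\mathcal B(\lambda)=\mathcal B(\kappa)+\overline{\mathcal B}(q)+(t^2-t)+(t^{14}-t^7).$$

## 4. Complements

Nothing in this section is needed for Theorem 1.

**The corollaries in [GO].** The set $I$ is contained in both $\overline{\mathcal B}(q)$ and $\mathcal B(\kappa)$. So the theorem gives $\mathcal B(\kappa)\subset\mathcal B(\lambda)$ and $\overline{\mathcal B}(q)\subset\mathcal B(\lambda)$. Taking the product $\pi$ of all elements gives the identity behind the relative bar formula:
$$\pi\mathcal B(\lambda)=2^{|I|}\,\pi\mathcal B(\kappa)\,\pi\overline{\mathcal B}(q).$$
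Also, the symmetric difference $M(q)\,\triangle\,M(\varnothing)$ is $q\cup(-q)$. Applying $\varphi$ and keeping the positive elements gives $\lambda\,\triangle\,\kappa=\overline{\mathcal P}(q)$, which is [GO, Corollary 4.2(3)].

**A more general identity.** Section 3 never uses that $d$ is odd, or that $\varphi$ preserves residue classes. Let $d\ge1$, let $\varphi$ be any permutation of $\mathbb Z$ satisfying (2), and let $q$ be any strict partition with all $c_i(q)=0$. The sets $\varphi(M(q))$ and $\varphi(M(\varnothing))$ are bounded above, contain $0$, and contain exactly one of $\pm b$ for each $b\ne0$. They therefore equal $M(\lambda)$ and $M(\kappa)$ for unique strict partitions $\lambda$ and $\kappa$. If the modified length of $\{a,b\}$ is defined as $\varphi(a)+\varphi(b)$, then (5) holds with the same proof.

**Ordinary partitions.** The method also gives a short proof of the decomposition of hook lengths in [BGO]. Let $\alpha$ have $d$-core $\gamma$, and let $\beta$ have empty $d$-core and the same $d$-quotient as $\alpha$. As in Lemma 3, one map $\psi$, translating each residue class, sends $X(\beta)$ to $X(\alpha)$ and $X(\varnothing)$ to $X(\gamma)$. By (1), a hook corresponds to a bead $a$ and a non-bead $b<a$. Its length is $a-b$, and for a hook of $\beta$ the modified length is $\psi(a)-\psi(b)$. For sets $X$ differing from $\mathbb Z_{<0}$ in finitely many places, put
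$$v(a,b)=\bigl([\psi(a)>\psi(b)]-[a>b]\bigr)\,t^{|\psi(a)-\psi(b)|},\qquad G(X)=\sum_{a\in X,\ b\notin X}v(a,b).$$
Since $v$ is antisymmetric, inserting a bead at $a$ changes $G$ by $\sum_{b\in\mathbb Z}v(a,b)$. This depends only on the residue of $a$, because $v(a+d,b+d)=v(a,b)$. So moving a bead along its runner leaves $G$ unchanged, and $G(X(\beta))=G(X(\varnothing))$. Writing $\mathcal H$ for hook lengths and $\overline{\mathcal H}$ for absolute values of modified hook lengths, this says
$$\mathcal H(\alpha)=\mathcal H(\gamma)\cup\overline{\mathcal H}(\beta).$$
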